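\documentclass[conference,a4paper]{IEEEtran}
\usepackage{cite,amsfonts,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\uv}{\underline{\bf u}}
\newcommand{\wv}{\underline{\bf w}}
\newcommand{\xv}{\underline{\bf x}}
\newcommand{\yv}{\underline{\bf y}}
\newcommand{\zv}{\underline{\bf z}}
\newcommand{\bv}{\underline{\bf b}}
\newcommand{\Am}{{\bf A}}
\newcommand{\Fm}{{\bf F}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Wm}{{\bf W}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}
\newcommand{\Bc}{{\cal B}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\Tc}{{\cal T}}
\newcommand{\Vc}{{\cal V}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sI}{{\sf I}}
\newcommand{\amin}{\alpha_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
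\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy

\title{Generalized Degrees of Freedom for the $K$-User Network-Coded Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $K$-user Gaussian interference channel whose transmitters hold linear combinations of the messages over a finite field of characteristic $p$. The combinations come from a backhaul network code chosen without knowledge of the wireless channel. We prove that if each transmitter holds a single random combination, then for almost all channel gains the sum degrees of freedom (DoF) tend to $K$ as $p$ grows. This equals the DoF of full cooperation and doubles that of routing, with no extra backhaul rate and no cognitive transmitter. For arbitrary link strengths, the symmetric generalized DoF per user tend to the exponent of the weakest link. We also determine the DoF loss of {\em every} code with one combination per transmitter, up to factors depending only on $K$. It is inversely proportional to the size of the smallest integer polynomial that vanishes at the cross-ratios of the code. Finally, every linear network code achieves at least half of the cut-set DoF bound as $p\to\infty$, whereas a random code over a field of fixed characteristic has only $\Theta(K/\log K)$ sum DoF.
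\end{abstract}

\section{Introduction}

The base stations of a cellular downlink obtain their data through a wired backhaul. If the backhaul routes one message to each of $K$ base stations, the wireless hop is an interference channel (IC), which has $K/2$ degrees of freedom (DoF) for almost all gains \cite{CJ,Motahari}. Giving all messages to all base stations yields $K$ DoF, at $K$ times the backhaul rate. A backhaul that runs random linear network coding (RLNC) \cite{Ho} has the same cost as routing, but leaves each base station with a finite-field mixture of the messages.

Hong and Caire \cite{HC12} discovered that such mixed data can be better than routed data. They found the sum generalized DoF (GDoF) of a two-user channel in which one transmitter holds a mixture and the other, the cognitive one, holds both messages. In \cite{HC13} they removed the cognitive transmitter and achieved $2N-1$ DoF for two users with $N$ antennas per node. With single antennas this is no more than routing gives. This leads to the question studied here: {\em How much of the gain of full cooperation does mixed data provide by itself, for any number of users, and how does the answer depend on the network code?}

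Each receiver now has to compute a {\em prescribed} finite-field combination of the transmitters' data, while the channel forms an unrelated complex combination. Lattice Compute-and-Forward (CoF) \cite{Nazer} pays a non-integer penalty for this mismatch, and achieves at most $2$ DoF for almost all real gains \cite{NW}. Niesen and Whiting \cite{NW} reached $K$ DoF by real alignment when the designer may choose the computed functions. Shomorony and Avestimehr \cite{SA} reached $K$ DoF over two hops with specially designed mixing at the relays. These constructions can be used to build a special backhaul code, but they do not treat a given code, such as one produced by RLNC. Prescribed functions were studied in \cite{Suh,Dong} for receivers that all want the same sum.

Our main result is that RLNC over a field of large characteristic gives asymptotically all $K$ DoF. More precisely, we attach an integer $\tau$ to each code with one combination per transmitter, and prove that its DoF loss is of exact order $1/\tau$. For RLNC over a prime field $\FF_p$, the sum DoF are
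\begin{equation}\label{eq:headline}
K-\Theta\Big((\log p)^{-1/((K-1)^2+1)}\Big)
\end{equation}
with high probability, and no code of this type has a smaller order of loss. We also show that, for large $p$, every linear network code achieves essentially half of the cut-set bound. Thus routing is asymptotically the worst case. In small characteristic the conclusion is reversed, and RLNC is worse than routing by a factor of order $\log K$. All converses hold for arbitrary encoders and block lengths.

Related arithmetic effects are known in distributed storage. Con and Tamo \cite{ConTamo} approach a cut-set bound by nonlinear repair over large prime fields, and Sun \cite{Sun} shows that the capacity of a four-subspace computation problem depends on a cross-ratio. Sumset inequalities were applied to the IC in \cite{EO,WSV}. Our converse needs a new inequality of this kind (Lemma~\ref{lem:growth}).

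\section{Preliminaries}

This section fixes the model and introduces two tools. Logarithms are to base $2$, and $K\geq2$.

\subsection{System Model}

There are $M$ transmitters and $K$ receivers. Over a block of $n$ channel uses, receiver $k$ observes
\begin{equation}\label{eq:channel}
\yv_k=\sum_{j=1}^{M}h_{kj}\sqrt{\SNR^{\alpha_{kj}}}\,\xv_j+\zv_k .
\end{equation}
The noise is i.i.d. ${\cal CN}(0,1)$, the inputs satisfy $\mathbb{E}\|\xv_j\|^2\leq n$, and the exponents $\alpha_{kj}>0$ are arbitrary, with minimum $\amin$. We assume throughout that $\Hm=[h_{kj}]\in\CC^{K\times M}$ is {\em generic}, meaning that its entries are algebraically independent over $\QQ$. This holds for almost all $\Hm$.

Receiver $k$ wants $m_k\geq 1$ packets. The $m=\sum_k m_k$ packets are independent and uniform on $\FF_q^L$, where $q$ is a power of the prime $p$. They form the rows of a matrix $\Wm$. A {\em linear network code} is a list of matrices $\Gm_j$ over $\FF_q$ whose row spaces $V_j$ together span $\FF_q^m$. Transmitter $j$ holds $\Gm_j\Wm$, and $\xv_j$ is any function of it. The wireless nodes know the channel and the network code. We call this model the Network-Coded IC.

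The packet rate is $R=(L\log q)/n$. Let $C(\SNR)$ be the supremum of the rates achievable with vanishing average error probability, the network code being fixed. The GDoF per packet \cite{ETW} are
\[
d=\limsup_{\SNR\to\infty}\frac{C(\SNR)}{\log\SNR}.
\]
Our lower bounds also hold for the lower limit. When all $\alpha_{kj}=1$ we speak of DoF.

A code is {\em scalar} if $M=K$, receiver $k$ wants one packet $\wv_k$, and the $\Gm_j$ are the rows of an invertible matrix $\Gm$. With $\uv_j=\Gm_j\Wm$ and $\Am=[a_{kj}]=\Gm^{-1}$, we have
\begin{equation}\label{eq:demand}
\wv_k=\sum_{j=1}^K a_{kj}\uv_j ,
\end{equation}
and the sum GDoF are $Kd$. Routing is $\Gm=\Id$. By {\em RLNC} we mean that $\Gm$ is uniform over the invertible matrices. This is the law of $\Gm$, given its invertibility, when the data router emits uniformly random combinations into any linear network whose coefficients are chosen independently of them.

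\subsection{Cross-Ratios of a Scalar Code}

Suppose that $\Am$ has no zero entry, and set
\[
c_{kj}=\frac{a_{kj}a_{11}}{a_{k1}a_{1j}}.
\]
Then $c_{k1}=c_{1j}=1$. The other $D=(K-1)^2$ values form the vector $c\in\FF_q^D$ of {\em cross-ratios}.

The {\em size} of a nonzero integer polynomial $f$ is the least integer $r\geq1$ such that $f$ has total degree at most $r$ and $\|f\|_1\leq2^r$. Here $\|f\|_1$ is the sum of the absolute values of the coefficients. Define
\[
\tau=\min\{\mbox{size of }f:\ f\neq0,\ f(c)=0\mbox{ in }\FF_q\}.
\]
The constant polynomial $p$ shows that $\tau\leq\lceil\log p\rceil$. If $\Am$ has a zero entry, we set $\tau=1$. Note that $\tau$ does not depend on the channel.

\subsection{Compute-and-Forward over Polynomials}

Let $\xi=(\xi_{kj})$ be indeterminates. Fix an integer $Q\geq2$ and finite sets $E_j\subset\ZZ^{K\times M}$. In one use of the noiseless {\em polynomial channel}, transmitter $j$ sends a Laurent polynomial $f_j=\sum_{e\in E_j}f_{j,e}\xi^e$ with coefficients in $\{0,\ldots,Q-1\}$. Receiver $k$ obtains the integer Laurent polynomial
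\[
v_k=\sum_j\xi_{kj}f_j .
\]
Its exponents lie in $F_k=\bigcup_j(E_j+1_{kj})$, where $1_{kj}$ is the exponent of $\xi_{kj}$. Put $\nu=\max_k|F_k|$.

\begin{lemma}\label{lem:poly}
Suppose that packets of length $L_0$ can be delivered with zero error in $J_0$ uses of a polynomial channel. Then, on the Gaussian channel,
\begin{equation}\label{eq:poly}
d\geq\amin\,\frac{L_0\log q}{J_0\,\nu\log(2MQ)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:poly}.
\end{IEEEproof}

For equal exponents this is a form of the real alignment of \cite{Motahari,NW}. Explicit algebraic conditions on the gains appear in \cite{SB}. To handle unequal exponents we combine the signal levels of \cite{ADT} with a cyclic prefix.

\section{Achievable Rates for the Gaussian Network-Coded IC}

\subsection{Scalar Codes}\label{sec:scalar}

The idea is to write each packet as the value at $c$ of a polynomial with small integer coefficients, and to transmit that polynomial. The channel acts on polynomials in the same way as the network code acts on their values. Hence $\Hm$ need not be close to $\Am$ in any sense.

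Assume that $N=\lfloor(\tau-1)/(D+1)\rfloor\geq1$. Replacing $\uv_j$ by $a_{1j}\uv_j$ and $\wv_k$ by $(a_{11}/a_{k1})\wv_k$ turns (\ref{eq:demand}) into $\wv_k=\sum_jc_{kj}\uv_j$. Define the monomials $\zeta_{kj}=\xi_{kj}\xi_{11}/(\xi_{k1}\xi_{1j})$. Those with $k,j\geq2$ are $D$ algebraically independent variables $\zeta$, and the others equal $1$.

Let $\Bc$ be the set of polynomials in $\zeta$ with degree less than $N$ in each variable and coefficients in $\{0,\ldots,2^N-1\}$. A difference of two distinct members has degree at most $DN$ and norm at most $2^NN^D$. Its size is therefore at most $(D+1)N<\tau$. So evaluation at $c$ is injective on $\Bc$. The image $B\subseteq\FF_q$ contains $0$ and $1$, and
\begin{equation}\label{eq:B}
\log|B|=N^{D+1}.
\end{equation}

We next choose $\bv_1,\ldots,\bv_{J_0}\in\FF_q^{L_0}$ such that
\begin{equation}\label{eq:cover}
\sum_{i=1}^{J_0}B\,\bv_i=\FF_q^{L_0},\quad J_0=\frac{L_0\log q}{N^{D+1}}+O(\log L_0).
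\end{equation}
Draw the first $J_1=\lceil L_0\log q/\log|B|\rceil$ vectors uniformly at random. Two distinct tuples in $B^{J_1}$ give the same sum with probability $q^{-L_0}$. Thus, for some choice of these vectors, two independent uniform tuples collide with probability at most $2q^{-L_0}$. By the Cauchy--Schwarz inequality the sums then cover at least half of $\FF_q^{L_0}$. Next, if a set misses a fraction $\delta$ of the space, its union with a random translate misses a fraction $\delta^2$ on average. Since $0,1\in B$, another $O(\log L_0)$ vectors complete the cover.

The scheme is as follows.
\begin{itemize}
\item Transmitter $j$ uses (\ref{eq:cover}) to find $f_{j,i}\in\Bc$ with $\uv_j=\sum_if_{j,i}(c)\,\bv_i$.
\item In the $i$th use of the polynomial channel it sends $\xi_{1j}^{-1}f_{j,i}(\zeta)$.
\item Receiver $k$ multiplies its output by $\xi_{11}/\xi_{k1}$, which gives the polynomial $v_{k,i}(\zeta)=\sum_j\zeta_{kj}f_{j,i}(\zeta)$.
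\item It substitutes $\zeta=c$ and computes
\[
\sum_iv_{k,i}(c)\,\bv_i=\sum_jc_{kj}\uv_j=\wv_k .
\]
\end{itemize}
Here $Q=2^N$ and $\nu\leq(N+1)^D$. Lemma~\ref{lem:poly} with $L_0\to\infty$ gives
\[
\frac{d}{\amin}\geq\Big(\frac{N}{N+1}\Big)^{D}\frac{N}{N+\log2K}\geq1-\frac{D+\log 2K}{N+1}.
\]
Since $N+1\geq\tau/(D+1)$, we obtain the following bound, which is trivial when $N=0$.

\begin{theorem}\label{thm:scalar}
Every scalar code satisfies
\[
d\geq\amin(1-C_K/\tau),
\]
where $C_K=(D+1)(D+\log2K)$.\hfill\IEEEQED
\end{theorem}

\subsection{Arbitrary Linear Codes}

For a general code, let $m_{\max}=\max_km_k$ and
\begin{equation}\label{eq:t}
t=\max_{\emptyset\neq S\subseteq\{1,\ldots,M\}}\frac{m-\dim\sum_{j\notin S}V_j}{|S|}.
\end{equation}
Splitting every packet into $s$ subpackets over $\FF_p$ multiplies $m_{\max}$ and $t$ by $s$ and divides the packet rate by $s$. Here $s$ can be any multiple of $\log_p q$. We may therefore assume that $q=p$ and that $t$ is an integer.

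We use the deficiency form of Rado's theorem \cite[Sec.~11.2]{Oxley}. It says that if at most $t$ vectors may be taken from each $V_j$, then the largest linearly independent selection has $\min_S\{t|S|+\dim\sum_{j\notin S}V_j\}$ members. By (\ref{eq:t}) this minimum is $m$. Thus, after padding with zero packets, transmitter $j$ holds a column $U_j$ of $t$ packets and receiver $k$ wants
\[
\sum_j\Am_{kj}U_j,\qquad\Am_{kj}\in\FF_p^{m_{\max}\times t}.
\]
These matrices are arbitrary, so the previous scheme does not apply. We use the product rule instead.

Identify a packet of length $L_0=N^{KM}$ with a polynomial in $\FF_p[\xi]$ of degree less than $N$ in each variable. Define the operator
\[
\partial=\sum_{k,j}\Am_{kj}\frac{\partial}{\partial\xi_{kj}}:\ \FF_p[\xi]^t\to\FF_p[\xi]^{m_{\max}} .
\]
It satisfies $\partial(\xi_{kj}U)=\Am_{kj}U+\xi_{kj}\partial U$.
\begin{itemize}
\item Transmitter $j$ sends the $t+m_{\max}$ entries of $U_j$ and $\partial U_j$, with coefficients represented in $\{0,\ldots,p-1\}$.
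\item Receiver $k$ reduces its outputs modulo $p$ and computes
\[
\partial\Big(\sum_j\xi_{kj}U_j\Big)-\sum_j\xi_{kj}\,\partial U_j=\sum_j\Am_{kj}U_j .
\]
\end{itemize}
Now $Q=p$, $J_0=t+m_{\max}$ and $\nu\leq(N+1)^{KM}$. Letting $N\to\infty$ in Lemma~\ref{lem:poly} establishes the next result.

\begin{theorem}\label{thm:any}
Every linear network code satisfies
\[
d\geq\frac{\amin\,\eta}{m_{\max}+t},\qquad\eta=\frac{\log p}{\log(2Mp)} .
\]
\hfill\IEEEQED
\end{theorem}

\section{Generalized Degrees of Freedom}

We now show that the loss of order $1/\tau$ in Theorem~\ref{thm:scalar} is unavoidable, and we evaluate $\tau$ for RLNC. Let
\[
\tau_q=\min\big\{\log p,\ (\log q)^{1/(D+1)}\big\}.
\]

\begin{theorem}\label{thm:main}
Consider a scalar code and a generic channel.
\begin{itemize}
\item[(a)] If $\Am$ has no zero entry, then for all exponents
\[
\amin(1-C_K/\tau)\leq d\leq\amin .
\]
\item[(b)] If all $\alpha_{kj}=1$, then
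\[
\frac{1}{91(D+2)\,\tau}\leq1-d\leq\frac{C_K}{\tau}.
\]
Moreover, $d\leq1/2$ if $\Am$ has a zero entry.
\item[(c)] Every scalar code has $\tau\leq2(D+1)\tau_q$. Under RLNC, with probability $1-O_K(q^{-1/2})$, $\Am$ has no zero entry and $\tau\geq\tau_q/6$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:rlnc}
Under RLNC the sum GDoF converge in probability to $K\amin$ as $p\to\infty$. With probability $1-O_K(q^{-1/2})$ the sum DoF are $K-\Theta_K(1/\tau_q)$, simultaneously for all generic channels.\hfill\IEEEQED
\end{corollary}

For $q=p$ this is (\ref{eq:headline}). For a comparison with routing, take exponent $1$ on the direct links and $\rho$ on the cross links. RLNC gives $\min\{1,\rho\}$ per user in the limit. The classical IC is bounded by the two-user ``W'' curve of \cite{ETW}, which is at most $\min\{1,\rho\}$ for $\rho\geq1/2$ and strictly smaller for $2/3<\rho<2$.

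For $K=2$, the value $\min\{1,\rho\}$ equals the upper bound of \cite{HC12} on the symmetric rate. So at equal rates the cognitive transmitter of that paper can be dispensed with. (The sum GDoF $1+\rho$ of \cite{HC12} use unequal rates when $\rho\neq1$.) Treating each antenna as a separate node, Corollary~\ref{cor:rlnc} also gives asymptotically $KN$ DoF with $N$ antennas per node, compared with $2N-1$ for $K=2$ in \cite{HC13}.

The next theorem covers any backhaul and any amount of cognition.

\begin{theorem}\label{thm:half}
If all $\alpha_{kj}=1$, every linear network code satisfies
\[
\frac{\eta}{2}\,d_{\rm cut}\leq d\leq d_{\rm cut},\qquad d_{\rm cut}=\frac{1}{\max\{m_{\max},t\}} .
\]
\end{theorem}
\begin{IEEEproof}
The lower bound follows from Theorem~\ref{thm:any}. A single-antenna receiver has $m_kd\leq1$. Next, give all outputs and the data of the transmitters outside $S$ to one decoder. It must recover $m-\dim\sum_{j\notin S}V_j$ further packets over a channel with $|S|$ inputs. Hence $td\leq1$.
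\end{IEEEproof}

Note that $\eta\to1$ as $p\to\infty$. In this limit both bounds are attained by scalar codes, the lower one by routing and the upper one by RLNC.

Finally, Corollary~\ref{cor:rlnc} requires both a large characteristic and the mixing of only one packet per user at a time.

\begin{theorem}\label{thm:fail}
Let all $\alpha_{kj}=1$.
\begin{itemize}
\item[(a)] If a scalar code has a row of $\Am$ with $w\geq2$ nonzero entries, then
\[
d\leq180\,\lceil\log p\rceil/\lfloor\log w\rfloor .
\]
\item[(b)] Let $M=K\geq3$. Suppose that each user has $T\geq2$ packets and that each transmitter holds $T$ rows of a uniformly random invertible $KT\times KT$ matrix. With probability at least $1-24T/q$, the DoF per user satisfy $Td\leq5/6$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fail}.
\end{IEEEproof}

Under RLNC a row of $\Am$ is a uniform nonzero vector, so $w\geq K/3$ with probability tending to one as $K\to\infty$. For fixed $p$, Theorems~\ref{thm:half} and~\ref{thm:fail}(a) then show that the sum DoF are $\Theta(K/\log K)$. In particular, RLNC over any binary extension field, however large, is worse than routing once $K$ is large enough.

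\section{Concluding Remarks}

Random mixing in the backhaul, over a field of large characteristic, gives the $K$-user IC asymptotically the DoF of full transmitter cooperation. The loss that remains is determined, up to factors depending on $K$, by one arithmetic invariant of the network code. The convergence in (\ref{eq:headline}) is slow, and the converse shows that no wireless scheme can improve its order. We have not determined the exact DoF when several packets per user are mixed together. For $K\geq3$ and $p\to\infty$ they lie between $1/2$ and $5/6$ per user.

\appendices

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

\subsection{Integer levels}

We first find $\gamma=\gamma(\SNR)\to\infty$ and positive integers $\ell_{kj}=\ell_{kj}(\SNR)$ such that
\begin{equation}\label{eq:g}
g_{kj}:=h_{kj}\sqrt{\SNR^{\alpha_{kj}}}\,\gamma^{-\ell_{kj}}\to h_{kj}.
\end{equation}
Fix an integer $i$. Rotations of a torus are uniformly recurrent. Therefore the positive integers $N$ for which every $N\alpha_{kj}$ is within $i^{-2}$ of an integer $\ell_{kj}$ have bounded gaps. Put $\lambda=\frac12\ln\SNR$, take the first such $N\geq\lambda/i$, and let $\ln\gamma=\lambda/N$. Then $|\alpha_{kj}\lambda-\ell_{kj}\ln\gamma|\leq1/i$, and $\ln\gamma\to i$ as $\SNR\to\infty$. Letting $i$ grow slowly enough gives (\ref{eq:g}).

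One use of (\ref{eq:channel}) now reads $y_k=\sum_jg_{kj}\gamma^{\ell_{kj}}x_j+z_k$. Let $\ell_0$ and $\ell_1$ be the smallest and largest $\ell_{kj}$. Then $2\ell_0\log\gamma=\amin\log\SNR+o(1)$.

\subsection{Modulation}

Let $\Vc_k$ be the set of Laurent polynomials with exponents in $F_k$ and coefficients in $\{0,\ldots,M(Q-1)\}$. It has at most $(2MQ)^\nu$ distinct differences. By genericity and (\ref{eq:g}), for large $\SNR$ every nonzero difference has modulus at least some constant $\delta_0>0$ at $\xi=g$.

Fix a small $\epsilon>0$ and let
\[
J=\left\lfloor\frac{(2-6\epsilon)\log\gamma}{\nu\log(2MQ)}\right\rfloor .
\]
For a $J$-tuple $v=(v^{(1)},\ldots,v^{(J)})$ of Laurent polynomials, define
\[
\mu(v)=\gamma^{1-\epsilon}\sum_{l=1}^J\theta_l\,v^{(l)}(g),
\]
with the $\theta_l$ independent and uniform on the unit disc. For a nonzero difference $v$ of tuples in $\Vc_k^J$, the event $|\mu(v)|\leq\gamma^\epsilon$ has probability at most $\gamma^{-2+4\epsilon}/\delta_0^2$. Over all $k$ there are at most $K\gamma^{2-6\epsilon}$ such differences. So for large $\SNR$ we can fix the $\theta_l$ such that distinct tuples in each $\Vc_k^J$ are mapped more than $\gamma^\epsilon$ apart. On these tuples, and on tuples of inputs, we also have $|\mu|=O(J\gamma^{1-\epsilon})\leq\gamma/2$.

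\subsection{Cyclic prefix}

We simulate $\ell_0J$ uses of the polynomial channel by one Gaussian channel use. Group the inputs into $J$-tuples $f_j[a]$, indexed by $a\in\ZZ/\ell_0\ZZ$, with coefficient tuples $f_{j,e}[a]$. Let $v_k[a]$ be the desired outputs. Put $s(e)=\sum_{k,j}\ell_{kj}e_{kj}$. Transmitter $j$ sends
\[
x_j=\sum_{i=1}^{\ell_1}\gamma^{-i}\mu(\tilde f_{j,i}),\quad
\tilde f_{j,i}=\sum_{e\in E_j}f_{j,e}[i+s(e)]\,\xi^e .
\]
Then $|x_j|\leq1$. With $\tilde f_{j,i}=0$ for $i\notin[1,\ell_1]$, we have
\[
y_k=\sum_{b\in\ZZ}\gamma^b\mu(\tilde v_{k,b})+z_k,\quad
\tilde v_{k,b}=\sum_j\xi_{kj}\tilde f_{j,\ell_{kj}-b}.
\]
Each $\tilde v_{k,b}$ lies in $\Vc_k^J$, and the levels below $b$ contribute at most $\gamma^b$ in modulus. Successive nearest-point decoding from the top level thus finds every $\tilde v_{k,b}$ with $b\geq0$, provided that
\begin{equation}\label{eq:noise}
1+|z_k|<\gamma^\epsilon/2 .
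\end{equation}
For $0\leq b<\ell_0$, all indices $\ell_{kj}-b$ lie in $[1,\ell_1]$. Since $s(e-1_{kj})=s(e)-\ell_{kj}$, the coefficient of $\xi^e$ in $\tilde v_{k,b}$ is
\[
\sum_jf_{j,e-1_{kj}}[s(e)-b]=v_{k,e}[s(e)-b].
\]
As $b$ ranges over $0,\ldots,\ell_0-1$, receiver $k$ obtains every coefficient of every $v_k[a]$.

\subsection{Outer code}

One Gaussian channel use therefore delivers a segment of $L_1=L_0\lfloor\ell_0J/J_0\rfloor$ symbols of each packet, unless (\ref{eq:noise}) fails. Regard segments as elements of $\FF_{q^{L_1}}$. For large $\SNR$, the Gilbert--Varshamov bound gives arbitrarily long linear codes over this field with relative distance at least $\epsilon$ and rate at least $1-2\epsilon$. All transmitters apply the same such code to the combinations they hold. By linearity, they then hold the same combinations of the encoded packets.

Failures of (\ref{eq:noise}) are independent over time, and have probability below $\epsilon/4$ for large $\SNR$. Hence the outer code corrects them with probability tending to one. The packet rate is at least $(1-2\epsilon)L_1\log q$. Letting $\SNR\to\infty$ and then $\epsilon\to0$ gives (\ref{eq:poly}).

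\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Achievability and random codes}

The lower bounds on $d$ in (a) and (b) are Theorem~\ref{thm:scalar}.

For (c), equation (\ref{eq:B}) gives $N^{D+1}\leq\log q$. Together with $\tau\leq(D+1)(N+1)$ and $\tau\leq\lceil\log p\rceil$, this yields $\tau\leq2(D+1)\tau_q$.

Under RLNC, $\Am$ is uniform over the invertible matrices. A uniform square matrix is invertible with probability more than $1/4$. So, at the cost of a factor $4$, we may bound failure probabilities with $\Am$ uniform over all matrices. A zero entry has probability at most $K^2/q$. Given that there is none, $c$ is uniform on $(\FF_q\setminus\{0\})^D$.

If $\tau_q\leq6$ we are done. Otherwise put $r=\lfloor\tau_q/2\rfloor-2$. There are at most $2^{(r+2)^{D+1}}\leq q^{1/4}$ polynomials of size at most $r$. Each is nonzero modulo $p$, because $2^r<p$. By the Schwartz--Zippel lemma, each vanishes at $c$ with probability at most $r/(q-1)$. Hence $\tau\geq r+1\geq\tau_q/6$, except with probability $O_K(q^{-1/2})$.

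\subsection{Limiting entropies}\label{app:calculus}

Let all $\alpha_{kj}=1$. Take a sequence of codes with $\SNR\to\infty$, $R/\log\SNR\to d$, and error probability tending to zero. Put $U_j=\Gm_j\Wm$ and $X_j=\sqrt{\SNR}\,\xv_j$. Since $\Gm$ is invertible, the $(U_j,X_j)$ are independent. Take countably many independent copies of each.

A {\em finite-field form} is a finite $\FF_q$-linear combination of the packets in these copies. A {\em complex form} is a finite linear combination of the copies of the $X_j$, with coefficients in the countable field $\QQ(\Hm)$. For a finite list $\Sc$ of forms, round the real and imaginary parts of the complex forms down to integers. Let $\sH(\Sc)$ be the limit of the resulting joint entropy divided by $n\log\SNR$. These ratios are bounded and there are countably many lists, so all limits exist along a common subsequence. Conditional entropy and mutual information $\sI$ are defined from $\sH$ as usual. The following properties hold.

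\begin{itemize}
\item[(P1)] $\sH$ obeys the Shannon inequalities. It is additive over lists that use disjoint copies, and is invariant under relabeling of copies.
\item[(P2)] A linear combination of forms in $\Sc$ has zero entropy given $\Sc$.
\item[(P3)] A list of finite-field forms of rank $r$ has entropy $rd$. A list of complex forms of rank $r$ has entropy at most $r$.
\item[(P4)] For every $k$ and every set $S$ of transmitters, with one copy taken for each $j\in S$,
\[
\sH\Big(\sum_{j\in S}a_{kj}U_j\,\Big|\sum_{j\in S}h_{kj}X_j\Big)=0 .
\]
\end{itemize}

Property (P1) is inherited from Shannon entropy. For (P2), rounding leaves $O(1)$ possibilities per coordinate, which costs $O(n)$ bits. For (P3), the packets are independent and uniform, and the power constraint bounds the entropy of a rounded complex form by $n\log\SNR+O(n)$.

For (P4), first let $S$ contain all transmitters. Write $\yv_k=\psi+\zv_k$ and let $[\psi]$ be $\psi$ rounded. Then
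\[
H(\wv_k\,|\,[\psi])\leq H(\wv_k|\yv_k)+h(\yv_k-[\psi])-h(\zv_k).
\]
The first term is $o(n\log\SNR)$ by Fano's inequality. The difference of differential entropies is at most $n\log3$. For smaller $S$, condition on the other $(U_j,X_j)$, which are independent of those in $S$, and use (P2).

A {\em pair} $\Gamma=(\phi,\psi)$ consists of a finite-field form and a complex form. The commutative ring $\FF_q\times\QQ(\Hm)$ acts on pairs componentwise, and its units preserve entropy. A prime denotes a relabeling onto fresh copies.

A {\em conditioned pair} $\Ym=(Y|\Sc)$ is a pair $Y$ together with a finite list $\Sc$ of forms. We put $\sH(\Ym)=\sH(Y|\Sc)$ and $T\Ym=(TY|\Sc)$. The sum $\Ym_1\boxplus\Ym_2$ is formed by relabeling the summands onto disjoint copies, adding the pairs and joining the lists. Conditioning and data processing give
\begin{align}
\sH(\Ym_1\boxplus\Ym_2)&\geq\sH(\Ym_1),\label{eq:mono}\\
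\sH(\Ym_1\boxplus\Ym_2\boxplus\Ym_3)&-\sH(\Ym_1\boxplus\Ym_2)\nonumber\\
&\leq\sH(\Ym_1\boxplus\Ym_3)-\sH(\Ym_1).\label{eq:sub}
\end{align}
For pairs on disjoint copies we also have
\begin{equation}\label{eq:tri}
\sH(P_1\pm P_2)\leq\sH(P_1+P_3)+\sH(P_2+P_3)-\sH(P_3).
\end{equation}
The plus sign follows from (\ref{eq:mono}) and (\ref{eq:sub}). For the minus sign, note that
\[
\sH(P_1+P_3,P_2+P_3)\geq\sH(P_1-P_2)+\sH(P_3).
\]
These are standard entropic sumset inequalities; see \cite{Tao}.

\subsection{An inequality for polynomial dilates}

The next lemma says that approximate invariance under a few multipliers extends to any polynomial in them, at a cost {\em linear} in its size. Bounding each monomial separately would not be enough, since a polynomial of size $r$ can have about $r^D$ monomials.

\begin{lemma}\label{lem:growth}
Let $T_1,\ldots,T_D$ be units, where $D\geq0$ is arbitrary, and let $\Tc$ be the list $(1,-1,T_1,\ldots,T_D)$. Suppose that a pair $\Gamma$ satisfies
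\[
\sum_{T\in\Tc}\big[\sH(\Gamma+T\Gamma')-\sH(\Gamma)\big]\leq\beta .
\]
If $f$ has size at most $r$ and $F=f(T_1,\ldots,T_D)$, then
\[
\sH(\Gamma+F\Gamma')-\sH(\Gamma)\leq45\,r\beta .
\]
\end{lemma}

For constant $f$, bounds of this kind are due to Bukh \cite{Bukh} for sets and appear in \cite{WSV} for entropy. Our proof passes to a near-minimizer, in the spirit of Petridis \cite{Petridis}, and uses the fibring inequality of Gowers, Green, Manners and Tao \cite{GGMT}, which we rederive as (\ref{eq:fibre}).

\begin{IEEEproof}
We may assume $\beta>0$. Put $\kappa=3r+2$ and $\epsilon=\beta(D+3)^{-\kappa}$. For a conditioned pair $\Ym$ define
\begin{align*}
b(\Ym)&=\sum_{T\in\Tc}\big[\sH(\Ym\boxplus T\Ym)-\sH(\Ym)\big]\geq0,\\
\Psi(\Ym)&=b(\Ym)-\sH(\Ym)/\kappa .
\end{align*}
Since the ring is commutative, $\Psi(\sigma\Ym)=\Psi(\Ym)$ for every unit $\sigma$.

{\em Step 1: Choice of side information.} The values $\Psi(\Gamma|\Sc)$ are bounded below by $-\sH(\Gamma)/\kappa$. Choose $\Zm=(\Gamma|\Sc_0)$ with $\Psi(\Zm)$ within $\epsilon$ of their infimum and $\Psi(\Zm)\leq\Psi(\Gamma|\emptyset)$. Writing $I=\sH(\Gamma)-\sH(\Zm)\geq0$, we have $b(\Zm)+I/\kappa\leq\beta$. Hence
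\begin{equation}\label{eq:Z}
b(\Zm)\leq\beta,\qquad I\leq\kappa\beta .
\end{equation}

{\em Step 2: Adding a copy of $\Zm$.} Let $\Ym=(Y|\Sc)$ use copies disjoint from those of $\Zm$, and let $\Fm=(\Gamma\,|\,\Sc_0,\Sc,Y+\Gamma)$. The chain rule gives
\begin{equation}\label{eq:chain}
\sH(\Ym)+\sH(\Zm)=\sH(\Ym\boxplus\Zm)+\sH(\Fm).
\end{equation}
Fix $T\in\Tc$ and put $P=(Y+\Gamma)+T(Y'+\Gamma')$. With every entropy conditioned on $\Sc,\Sc',\Sc_0,\Sc_0'$, we have
\begin{align}
&\sH(Y+TY')+\sH(\Gamma+T\Gamma')\nonumber\\
&\quad=\sH(P)+\sH(\Gamma+T\Gamma'\,|\,P)\nonumber\\
&\quad\geq\sH(P)+\sH(\Gamma+T\Gamma'\,|\,Y+\Gamma,\,Y'+\Gamma').\label{eq:fibre}
\end{align}
The last term is $\sH(\Fm\boxplus T\Fm)$. Summing over $T$ and using (\ref{eq:chain}), we get
\[
\Psi(\Ym\boxplus\Zm)+\Psi(\Fm)\leq\Psi(\Ym)+\Psi(\Zm).
\]
Now $\Fm$ is one of the candidates in Step 1, so $\Psi(\Fm)\geq\Psi(\Zm)-\epsilon$. Applying the result to $\sigma^{-1}\Ym$ gives
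\begin{equation}\label{eq:add}
\Psi(\Ym\boxplus\sigma\Zm)\leq\Psi(\Ym)+\epsilon
\end{equation}
for every $\Ym$ and every unit $\sigma$.

{\em Step 3: Slow growth.} Let $\Ym_0=\Zm$. Let $\Ym_{i+1}$ be the $\boxplus$-sum of $\Ym_i$ and all $T\Ym_i$ with $T\in\Tc$. Put $\Delta_i=\sH(\Ym_i)-\sH(\Zm)$.

Each $\Ym_i$ is a sum of $(D+3)^i$ terms $\sigma\Zm$. For $i\leq\kappa$, (\ref{eq:add}) therefore gives $\Psi(\Ym_i)\leq\Psi(\Zm)+\beta$. With (\ref{eq:Z}), this implies $b(\Ym_i)\leq2\beta+\Delta_i/\kappa$. By (\ref{eq:sub}),
\[
\Delta_{i+1}\leq\Delta_i+b(\Ym_i)\leq(1+1/\kappa)\Delta_i+2\beta .
\]
Since $\Delta_0=0$ and $(1+1/\kappa)^\kappa<3$, we obtain
\begin{equation}\label{eq:Delta}
\Delta:=\Delta_\kappa\leq4\kappa\beta .
\end{equation}

{\em Step 4: From independent copies to a single copy.} Let $N=2^r$. Write $F=\sigma_1+\cdots+\sigma_s$, where $s\leq N$ and each $\sigma_i$ is a signed monomial of degree at most $r$.

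Any such signed monomial $\sigma$ arises within $r+1$ stages of Step 3, and every later stage uses the multiplier $1$ twice. So $\sigma\Zm$ occurs in $\Ym_\kappa$ at least $2^{\kappa-r-1}=2N^2$ times. By (\ref{eq:mono}), any $\boxplus$-sum of at most $2N^2$ terms of this kind has entropy at most $\sH(\Zm)+\Delta$.

Let $\Zm_l$ be the $\boxplus$-sum of $l$ copies of $\Zm$. By (\ref{eq:sub}) the increments of $\sH(\Zm_l)$ are nonincreasing. Thus
\begin{equation}\label{eq:incr}
\sH(\Zm_{N+1})-\sH(\Zm_N)\leq\Delta/N .
\end{equation}
On mutually disjoint copies, let $P_0$ and $\Gamma'$ be the pairs of two copies of $\Zm$, and let $P_i$ be the pair of $\sigma_i\Zm_N$ for $1\leq i\leq s$. Put $P=P_0+\cdots+P_s$. With everything conditioned on all the associated lists,
\begin{align*}
\sH(P+F\Gamma')-\sH(P)&=\sI(\Gamma';P+F\Gamma')\\
&\leq\sI\big(\Gamma';(P_i+\sigma_i\Gamma')_{i=1}^s\big)\\
&\leq\sum_{i=1}^s\big[\sH(P_i+\sigma_i\Gamma')-\sH(P_i)\big]\\
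&\leq\Delta .
\end{align*}
The three inequalities use data processing, the independence of the $P_i$, and (\ref{eq:incr}), respectively. Also, $P$ has $sN+1\leq2N^2$ terms, so its conditional entropy is at most $\sH(\Zm)+\Delta$. Dropping $P_1,\ldots,P_s$ by (\ref{eq:mono}) gives
\[
\sH(\Zm\boxplus F\Zm)\leq\sH(\Zm)+2\Delta .
\]
Removing the two lists from the left side increases it by at most $\sI(\Gamma,\Gamma';\Sc_0,\Sc_0')=2I$. By (\ref{eq:Z}) and (\ref{eq:Delta}),
\[
\sH(\Gamma+F\Gamma')-\sH(\Gamma)\leq I+2\Delta\leq9\kappa\beta\leq45r\beta .
\]
\end{IEEEproof}

We apply the lemma in the following situation. Suppose that $\Gamma=(\phi,\psi)$ has $\phi\neq0$ and $\sH(\phi|\psi)=0$, and that $F=(0,\lambda)$ with $\lambda\neq0$. Then
\begin{align*}
\sH(\Gamma+F\Gamma')&\geq\sH(\phi)+\sH(\psi+\lambda\psi'\,|\,\phi,\psi)\\
&=d+\sH(\psi')=d+\sH(\Gamma).
\end{align*}
In this situation Lemma~\ref{lem:growth} gives
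\begin{equation}\label{eq:obstruction}
d\leq45\,r\beta .
\end{equation}

\subsection{Converse}

For (a), fix $k$ and $j$, and give receiver $k$ all $\uv_i$ with $i\neq j$. Since $a_{kj}\neq0$, decoding $\wv_k$ reveals $\uv_j$ over a point-to-point channel. Hence $d\leq\alpha_{kj}$.

For (b), suppose first that $a_{kj}=0$. Let $\phi=\sum_ia_{ki}U_i$ and $\psi=\sum_ih_{ki}X_i$. The form $\phi$ does not involve transmitter $j$. Conditioning on the other transmitters, we get
\[
1\geq\sH(\psi)=\sH(\phi)+\sH(\psi|\phi)\geq d+\sH(X_j).
\]
Column $j$ of $\Am$ has a nonzero entry, so (P4) with $S=\{j\}$ gives $\sH(X_j)\geq d$. Thus $d\leq1/2$.

Now suppose that $\Am$ has no zero entry. Define
\[
t_{kj}=(a_{kj},h_{kj}),\quad
T_{kj}=\frac{t_{kj}t_{11}}{t_{k1}t_{1j}}=(c_{kj},\lambda_{kj}),
\]
and $\Gamma_j=t_{1j}(U_j,X_j)$. Since $X_j$ is a function of $U_j$, we have $\sH(\Gamma_j)=d$. For $j\geq2$ and every $k$, the pair $\Gamma_1+T_{kj}\Gamma_j$ is a unit multiple of $t_{k1}(U_1,X_1)+t_{kj}(U_j,X_j)$. By (P3) and (P4) its entropy is at most $1$. In particular, $k=1$ gives $\sH(\Gamma_1+\Gamma_j)\leq1$.

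Apply (\ref{eq:tri}) with $P_1=\Gamma_1$, $P_2=T_{kj}\Gamma_1'$ and $P_3=T_{kj}\Gamma_j$. This gives
\[
\sH(\Gamma_1\pm T_{kj}\Gamma_1')-\sH(\Gamma_1)\leq2(1-d).
\]
The case $k=1$ covers the multipliers $\pm1$. So $\Gamma_1$ satisfies the hypothesis of Lemma~\ref{lem:growth} for the units $T_{kj}$, $k,j\geq2$, with $\beta=2(D+2)(1-d)$.

Take $f$ of size $\tau$ with $f(c)=0$. The $\lambda_{kj}$ with $k,j\geq2$ are algebraically independent, so $f$ does not vanish at them. Hence (\ref{eq:obstruction}) applies, and
\[
d\leq90(D+2)\,\tau\,(1-d).
\]
It follows that $1-d\geq1/(91(D+2)\tau)$, which finishes the proof.

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\subsection{Small characteristic}

Let row $k$ of $\Am$ have $w$ nonzero entries. For a nonempty subset $S$ of their positions, put $\Gamma_S=\sum_{j\in S}(a_{kj}U_j,h_{kj}X_j)$. By (P3) and (P4), $\sH(\Gamma_S)\leq1$.

Let $\Phi(s)$ be the average of $\sH(\Gamma_S)$ over the subsets of size $s$. Since $0\leq\Phi\leq1$, some power of two $s\leq w/2$ has $\Phi(2s)-\Phi(s)\leq1/\lfloor\log w\rfloor$. By averaging, there are disjoint sets $S_1,S_2$ of size $s$ with
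\[
2\sH(\Gamma_{S_1}+\Gamma_{S_2})-\sH(\Gamma_{S_1})-\sH(\Gamma_{S_2})\leq\frac{2}{\lfloor\log w\rfloor}.
\]
By (\ref{eq:tri}), the left side is at least $\sH(\Gamma_{S_1}\pm\Gamma_{S_1}')-\sH(\Gamma_{S_1})$. So Lemma~\ref{lem:growth} applies to $\Gamma_{S_1}$ with $\Tc=(1,-1)$ and $\beta=4/\lfloor\log w\rfloor$. The constant polynomial $p$ has size $\lceil\log p\rceil$ and gives $F=(0,p)$. The claim follows from (\ref{eq:obstruction}).

\subsection{Several packets per user}

Now each $U_j$ consists of $T$ packets, and $\Am=\Gm^{-1}$ consists of $T\times T$ blocks $\Am_{kj}$. Properties (P1)--(P4) hold with these blocks, by the same proofs.

For $i\in\ZZ/6\ZZ$, let $k(i)\in\{1,2\}$ and $j(i)\in\{1,2,3\}$ be congruent to $i$ modulo $2$ and $3$, respectively. Let $(U^i,X^i)$ be independent copies of $(U_{j(i)},X_{j(i)})$. Define
\begin{align*}
\phi_i&=\Am_{k(i)j(i)}U^i+\Am_{k(i)j(i+1)}U^{i+1},\\
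\psi_i&=h_{k(i)j(i)}X^i+h_{k(i)j(i+1)}X^{i+1}.
\end{align*}
The coefficient matrix of the $\psi_i$ has determinant
\[
\prod_ih_{k(i)j(i)}-\prod_ih_{k(i)j(i+1)}=0,
\]
because each product contains each of the six gains exactly once. By (P3) and (P4), $\sH(\phi_1,\ldots,\phi_6)\leq5$. Hence $6Td\leq5$ whenever the $6T\times6T$ coefficient matrix of the $\phi_i$ is invertible.

The determinant of that matrix is a polynomial of degree $6T$ in the entries of $\Am$. To see that it is nonzero, work over the algebraic closure of $\FF_q$. Set $\Am_{11}=\Am_{12}=\Am_{13}=\Am_{22}=\Id$. Let $\Am_{21}=\Lambda$ be diagonal with distinct entries, and let $\Am_{23}=\Pi$ be the cyclic shift. The equations $\phi_1=\cdots=\phi_5=0$ give
\[
U^1=-U^2=\Pi U^3,\quad U^4=-U^3,\quad U^5=-U^6=\Lambda U^3 .
\]
Then $\phi_6=0$ reads $(\Lambda\Pi-\Pi\Lambda)U^3=0$. For $T\geq2$ this commutator is a cyclic shift with nonzero weights, so all $U^i$ vanish.

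By the Schwartz--Zippel lemma, the determinant vanishes with probability at most $6T/q$ for a uniform $\Am$. For a uniform invertible $\Am$ the probability is therefore at most $24T/q$. This proves part (b).

\end{document}
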